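\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}} \def\FF{{\mathbb F}} \def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}} \def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cK{{\mathcal K}}
\def\cL{{\mathcal L}} \def\cT{{\mathcal T}}
\def\k{{\kappa}} \def\s{{\sigma}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Discrete quantum superintegrable systems]
{Classification of discrete quantum superintegrable systems of second order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The difference operator for the Hahn polynomials in $d$ variables has $\binom{d+1}{2}$ independent second order symmetries. For every $d\ge2$, all self-adjoint difference operators with the same stencil, rational coefficients and this many symmetries are determined. Apart from operators with constant coefficients, they form explicit families indexed by the partitions of $d+1$. The Hahn operator belongs to the finest partition. The coarsest one gives a generic system, of which all the other families are limits, and which has orthogonal polynomials on lattice polyhedra as eigenfunctions. The classification extends to coefficients involving $q^{x}$, under a factorization condition that is automatic for $d=2$.
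\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

The Hahn polynomials in $d$ variables, both on the discrete simplex and on the polyhedra obtained by cutting off its corners, are eigenfunctions of the operator
\begin{equation}\label{eq:Hahn}
\sum_{1\le i\ne j\le d+1}x_j(x_i-\ell_i)(E_iE_j^{-1}-1),\qquad x_1+\dots+x_{d+1}=N,
\end{equation}
where $E_i$ is the shift $x_i\mapsto x_i+1$. Iliev and Xu \cite{IX20} split \eqref{eq:Hahn} into $\binom{d+1}{2}$ operators $\cL_{i,j}$, one for each pair of indices, and showed that each of them commutes with the sum. This makes \eqref{eq:Hahn} a discrete extension of the generic superintegrable system on the sphere. By taking limits they obtained further discrete superintegrable systems.

For differential operators there is a classification theory. The second order superintegrable systems on surfaces, and the nondegenerate ones on conformally flat spaces of dimension three, are all known \cite{KKM}. Up to the natural equivalences, they are limits of the generic system on the sphere \cite{CKP,KMP}. In higher dimensions, the systems with $\binom{d+1}{2}$ independent second order symmetries are called abundant, and they were reduced to algebraic equations in \cite{KSV}. Discrete systems, on the other hand, have been constructed one at a time from known orthogonal polynomials; see \cite{BCV,CV,GGLV,I26,IX20,MPVZ}. The classification in \cite{IX07}, which has \eqref{eq:Hahn} at its top, starts from the assumption that the eigenfunctions are polynomials in $x$. To our knowledge, difference operators have not been classified by their symmetries, even for $d=2$.

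We carry out such a classification in every dimension, assuming nothing about the eigenfunctions. We consider self-adjoint operators in which every shift $E_iE_j^{-1}$ occurs. If the coefficients are rational and there are $\binom{d+1}{2}$ independent second order symmetries, then the operator either is equivalent to one with constant coefficients or belongs to an explicit family attached to a partition of $d+1$ (Theorem~\ref{th:rat}). The operator \eqref{eq:Hahn} turns out not to be the generic one: it belongs to the partition $1+\dots+1$. The partition with one part gives
\begin{equation}\label{eq:generic}
\Bigg(\sum_{i=1}^{d+1}\frac{P(x_i)}{\prod_{l\ne i}(x_i-x_l)}E_i\Bigg)
\Bigg(\sum_{j=1}^{d+1}\frac{1}{\prod_{l\ne j}(x_j-x_l)}E_j^{-1}\Bigg),\qquad \deg P\le 2d+2,
\end{equation}
and all the other families are limits of this one. So there is a discrete counterpart of the limit theorem of \cite{KMP}, and it holds in all dimensions.

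The same proof covers coefficients that involve $q^{x_i}$, with $q$ not a root of unity, for operators that factor into first order ones (Theorem~\ref{th:fac}). For these operators, three independent symmetries on each plane already force all $\binom{d+1}{2}$ of them. When $d=2$, every self-adjoint operator factors, and the hypothesis is simply that there are three independent symmetries, the Hamiltonian included. For $d\ge3$ we do not decide whether $2d-1$ symmetries alone suffice.

Several ingredients are known from other contexts. The two factors in \eqref{eq:generic} are of Gelfand--Tsetlin type. They occur in Sklyanin's separation of variables \cite{Sk} and in the representations of Yangians in \cite{GKLO}, and our formula for the symmetries was suggested by the quadratic invariants of the monodromy matrix in that theory. Factorization on the triangular lattice goes back to Novikov and Dynnikov \cite{ND}. Our key Lemma~\ref{le:plane} is a relative of the theorem of Graf and Sauer on hexagonal webs \cite{GS}. The weight in Section~\ref{ss3.3} is a summand of Milne's $A_n$ hypergeometric series \cite{Mi}; see \cite{R} for related biorthogonal functions. None of these results is used in the proofs.

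The next section contains the definitions, the list of operators and the main theorems; the proofs come afterwards. In Section~\ref{se3} we construct the symmetries, take the limits, and return to orthogonal polynomials on polyhedra. Operators that factor are classified in Section~\ref{se4}. Section~\ref{se5} removes the factorization hypothesis for rational coefficients.

\section{Second order difference operators and their symmetries}\label{se2}

We define the class of operators in the first subsection and the families in the second. The main results are stated in the third.

\subsection{Hamiltonians and symmetries}\label{ss2.1}
Throughout, $n=d+1\ge3$. Let $e_1,\dots,e_n$ be the standard basis of $\CC^n$, and put
$$
|x|=x_1+\dots+x_n,\qquad X_M=\{x\in\CC^n:|x|=M\},\qquad D_{ij}=\partial_{x_i}-\partial_{x_j}.
$$
Fix a $\QQ$-linear subspace $\Gamma\subset\CC$ that does not contain $\pi\sqrt{-1}$. Let $\FF$ be the field generated over $\CC$ by the functions $x_i$ and $e^{\gamma x_i}$, $\gamma\in\Gamma$. We use the same letter for its restrictions to hyperplanes. The choice $\Gamma=0$ gives the rational functions, and $\Gamma=\QQ\log q$ adjoins the $q^{x_i}$ when $q$ is not a root of unity.

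The elements of $\Gamma$ are distinct modulo $2\pi\sqrt{-1}\,\ZZ$. Hence an exponential polynomial with exponents in $\Gamma$ that vanishes on a coset of $\ZZ$ is zero. In particular,
\begin{equation}\label{eq:F}
f\in\FF,\quad f(x+e_i-e_j)=f(x)\quad\Longrightarrow\quad D_{ij}f=0 .
\end{equation}

A \emph{second order operator} on $X_N$ is an operator
$$
\cL=\sum_{i\ne j}\alpha_{ij}(x)E_iE_j^{-1}+U(x),\qquad \alpha_{ij},U\in\FF .
$$
We write $\cL(x,x')$ for the coefficient of $f(x')$ in $\cL f(x)$. We call $\cL$ a \emph{Hamiltonian} if no $\alpha_{ij}$ is identically zero and $\cL$ is self-adjoint. The latter means that, on a generic coset of the lattice spanned by the $e_i-e_j$, there is a nowhere vanishing weight $w$ with $w(x)\cL(x,x')=w(x')\cL(x',x)$. The weight need not be positive.

A \emph{symmetry} of $\cL$ is a second order operator that commutes with $\cL$ and is self-adjoint for the same weight. We write it as
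\begin{equation}\label{eq:K}
\cK=\sum_{i\ne j}k_{ij}(x)\alpha_{ij}(x)E_iE_j^{-1}+W(x).
\end{equation}
Its self-adjointness says that $k_{ij}(x)=k_{ji}(x+e_i-e_j)$. We will see in Lemma~\ref{le:comm} that in fact $k_{ij}=k_{ji}$. The Hamiltonian itself is a symmetry, with $k_{ij}=1$.

\begin{defn}
A Hamiltonian is \emph{abundant} if it has $\binom n2$ symmetries whose vectors $(k_{ij})_{i<j}$ are linearly independent over $\FF$. It is \emph{nondegenerate} if, for all distinct $i,j,l$, it has three symmetries whose vectors $(k_{ij},k_{il},k_{jl})$ are linearly independent over $\FF$.
\end{defn}

An abundant Hamiltonian is nondegenerate, and the two notions agree for $d=2$.

For distinct $i,j,m$, we define the \emph{corner weight} $B_m^{ij}$ on the two hyperplanes $X_{N-1}$ and $X_N$ by
\begin{align*}
B_m^{ij}(y)&=\frac{\cL(y+e_i,y+e_m)\,\cL(y+e_m,y+e_j)}{\cL(y+e_i,y+e_j)}, && y\in X_{N-1},\\
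B_m^{ij}(x)&=\frac{\cL(x+e_m-e_i,x)\,\cL(x,x+e_m-e_j)}{\cL(x+e_m-e_i,x+e_m-e_j)}, && x\in X_N .
\end{align*}
The closed paths of the lattice are generated by triangles. Hence self-adjointness is equivalent to $B_m^{ij}=B_m^{ji}$. Moreover,
$$
\cL(y+e_i,y+e_j)\,\cL(y+e_j,y+e_i)=B_i^{jm}(y)B_j^{im}(y),
$$
so the corner weights determine the products of entries along all closed paths. Two Hamiltonians with the same corner weights and the same $U$ therefore differ by a gauge transformation, that is, by conjugation with a function whose shift quotients lie in $\FF$. Two Hamiltonians are \emph{equivalent} if they differ by a gauge transformation, a translation of $x$ (which may change $N$) and an additive constant.

A Hamiltonian is \emph{factorizable} if $B_m^{ij}=B_m$ does not depend on $i,j$, on either hyperplane. This says that its off-diagonal part is that of a product of first order operators, in both orders. The condition is empty when $d=2$.

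\subsection{The operators attached to a partition}\label{ss2.2}
For $\eta\in\Gamma$, let $[u]=\eta^{-1}\sinh\eta u$, with $[u]=u$ if $\eta=0$. Let $\cT_m$ be the span of $e^{2k\eta u}$, $|k|\le m$, if $\eta\ne0$, and the space of polynomials of degree at most $2m$ if $\eta=0$. For $P\in\cT_m$, the function $f=P/[u]^{2m}$ has finite limits $f(\pm\infty)$ as $\operatorname{Re}\eta u\to\pm\infty$. When $\eta=0$, both symbols denote the coefficient of $u^{2m}$ in $P$.

Let $I_1,\dots,I_r$ be an ordered partition of $\{1,\dots,n\}$ into \emph{blocks} of sizes $m_1,\dots,m_r$. For $i\in I_s$ and $l\in I_{s'}$, set
\begin{equation}\label{eq:G}
G_{il}(u)=\begin{cases}[u],&s=s',\\ e^{\eta u},&s>s',\\ e^{-\eta u},&s<s',\end{cases}
\qquad
\begin{aligned}
Q_i(x)&=\prod_{l\ne i}G_{il}(x_i-x_l),\\
\Delta_i(x)&=Q_i(x)Q_i(x+e_i).
\end{aligned}
\end{equation}
Choose nonzero $P_s\in\cT_{m_s}$ such that the functions $f_s=P_s/[u]^{2m_s}$ satisfy
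\begin{equation}\label{eq:match}
f_s(+\infty)=f_{s+1}(-\infty),\qquad 1\le s<r .
\end{equation}
The solutions of \eqref{eq:match} form a vector space of dimension $2n+1$. Put
\begin{equation}\label{eq:g}
g_i(u)=P_s(u)\prod_{l\notin I_s}G_{il}(u)^2\quad(i\in I_s),\qquad
\cA_i=\frac{g_i(x_i)}{Q_i(x)}E_i,\qquad \cC_i=\frac1{Q_i(x)}E_i^{-1}.
\end{equation}
Our operators are the restrictions to $X_N$ of
\begin{equation}\label{eq:list}
\cL=\cA\cC,\qquad \cA=\sum_{i=1}^n\cA_i,\qquad \cC=\sum_{i=1}^n\cC_i .
\end{equation}
Since $G_{li}(-u)=\pm G_{il}(u)$, we have, for $i\ne j$,
\begin{equation}\label{eq:AC}
\cA_i\cC_j=\cC_j\cA_i,\qquad \cA_i\cC_i=B_i(x),\qquad \cC_i\cA_i=B_i(x-e_i),\qquad B_i(x):=\frac{g_i(x_i)}{\Delta_i(x)} .
\end{equation}
Thus the off-diagonal parts of $\cA\cC$ and $\cC\cA$ agree. It follows that \eqref{eq:list} is a factorizable Hamiltonian with corner weights $B_i$ and with $U=\sum_iB_i$. We call it the \emph{generic system} when $r=1$.

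\subsection{Main results}\label{ss2.3}

\begin{thm}\label{th:ex}
Every operator \eqref{eq:list} is abundant. Up to equivalence, it is a limit of generic systems.
\end{thm}

\begin{thm}\label{th:rat}
Let $d\ge2$. A Hamiltonian with rational coefficients is abundant if and only if it is equivalent to a Hamiltonian with constant coefficients or to an operator \eqref{eq:list} with $\eta=0$.
\end{thm}

\begin{thm}\label{th:fac}
Let $d\ge2$ and let $\Gamma$ be arbitrary. For a factorizable Hamiltonian, and in particular for every Hamiltonian when $d=2$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item it is nondegenerate;
\item it is abundant;
\item it is equivalent to an operator \eqref{eq:list}.
\end{enumerate}
\end{thm}

The blocks are invariants of the Hamiltonian, since $i$ and $j$ lie in the same block exactly when $B_i(y+e_j)/B_i(y)$ is not constant. When $\eta=0$, the order of the blocks plays no role, and \eqref{eq:match} says that the coefficient of $u^{2m_s}$ in $P_s$ is the same for all $s$. For example, when $d=2$ and $\eta=0$ there are three families:
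\begin{itemize}
\item $B_i=P_i(x_i)$, with $\deg P_i\le2$;
\item $B_1=\dfrac{P_1(x_1)}{(x_1-x_2)(x_1-x_2+1)}$, $B_2=\dfrac{P_1(x_2)}{(x_2-x_1)(x_2-x_1+1)}$ and $B_3=P_2(x_3)$, with $\deg P_1\le4$ and $\deg P_2\le2$;
\item $B_i=P(x_i)\big/\prod_{l\ne i}(x_i-x_l)(x_i-x_l+1)$, with $\deg P\le6$.
\end{itemize}

In any dimension, the Hahn operator \eqref{eq:Hahn} corresponds to $\eta=0$, $r=n$ and $P_i(u)=(u+1)(u-\ell_i)$. The Krawtchouk and Meixner operators of \cite{IX20} have $P_i$ proportional to $u+1$. The Charlier operator omits some of the shifts and is not a Hamiltonian in our sense. At the degenerate end are the operators with constant coefficients, whose symmetries $\alpha_{ij}E_iE_j^{-1}+\alpha_{ji}E_jE_i^{-1}$ all commute. In contrast, the generic system has $2d-1$ algebraically independent symmetries for general parameters (Proposition~\ref{pr:ind}).

\section{The generic system and its limits}\label{se3}

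In this section the operators act on functions on all of $\CC^n$. By \eqref{eq:AC}, the commutator $\cA\cC-\cC\cA$ is multiplication by
\begin{equation}\label{eq:h}
h(x)=\sum_{i=1}^n\big(B_i(x)-B_i(x-e_i)\big).
\end{equation}

\subsection{Symmetries of the generic system}\label{ss3.1}
Let $r=1$ and $P=P_1$, and define
$$
R_x(u)=\frac{[1]\,P(u)}{\prod_{l=1}^n[u-x_l][u+1-x_l]} .
$$
Its residues at $u=x_i$ and $u=x_i-1$ are $B_i(x)$ and $-B_i(x-e_i)$. When $\eta\ne0$, all functions of $u$ whose residues we sum have period $\pi\sqrt{-1}/\eta$, and poles are counted modulo this period.

The sum of the residues of $R_x$ is $h(x)$. It equals the coefficient of $1/u$ at infinity if $\eta=0$, and $(R_x(+\infty)-R_x(-\infty))/(2\eta)$ otherwise. In both cases $h$ depends only on $|x|$.

Take generic $a,b\in\CC$, and let $\phi(u)=[u-a][u-b]$ and $\Phi(x)=\prod_l\phi(x_l)$. We will use the identity
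\begin{equation}\label{eq:add}
\phi(u)-\phi(v)=[u-v][u+v-a-b].
\end{equation}
The poles of $M_x(u)=R_x(u)/(\phi(u)\phi(u+1))$ fall into the two sets
$$
S^+(x)=\{x_1,\dots,x_n,a-1,b-1\},\qquad S^-(x)=\{x_1-1,\dots,x_n-1,a,b\}.
$$
Its residues sum to zero, because $M_x$ is $O(u^{-4})$ or decays exponentially. Define
\begin{equation}\label{eq:kW}
k_{ij}=\frac{\Phi(x)}{\phi(x_i)\phi(x_j)},\qquad
W(x)=\Phi(x)\sum_{S^+(x)}\Res M_x=-\Phi(x)\sum_{S^-(x)}\Res M_x .
\end{equation}

\begin{prop}\label{pr:sym}
The operator $\cK_{a,b}=\sum_{i\ne j}k_{ij}\cA_i\cC_j+W$ commutes with $\cA$ and $\cC$. In particular, it is a symmetry of $\cL=\cA\cC$.
\end{prop}

\begin{proof}
We collect the terms of $[\cK_{a,b},\cA]$ according to their shifts, using \eqref{eq:AC} and the fact that $k_{ij}$ does not depend on $x_i$ or $x_j$. The terms with shift $2e_i-e_j$ cancel at once. For distinct $i,j,l$, the terms with shift $e_i+e_l-e_j$ are
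$$
\prod_{m\ne i,j,l}\phi(x_m)\,\Big(\big(\phi(x_l)-\phi(x_i+1)\big)\cA_i\cA_l+\big(\phi(x_i)-\phi(x_l+1)\big)\cA_l\cA_i\Big)\cC_j .
$$
They cancel by \eqref{eq:add}, since $[x_l-x_i-1]\cA_i\cA_l=-[x_i-x_l-1]\cA_l\cA_i$. In the same way, the terms of $[\cK_{a,b},\cC]$ with shifts $e_i-2e_j$ and $e_i-e_j-e_l$ cancel, because $[x_l-x_j+1]\cC_j\cC_l=-[x_j-x_l+1]\cC_l\cC_j$.

The remaining terms have shift $e_i$ in the first commutator and $-e_i$ in the second. Both vanish exactly when
\begin{equation}\label{eq:dW}
W(x+e_i)-W(x)=\sum_{m\ne i}k_{im}(x)\big(B_m(x+e_i-e_m)-B_m(x)\big).
\end{equation}
To prove this, note that $R_{x+e_i}(u)=R_x(u)[u+1-x_i]/[u-1-x_i]$. By \eqref{eq:add},
$$
Z(u):=M_x(u)\big(\phi(u+1)-\phi(x_i)\big)=M_{x+e_i}(u)\big(\phi(u)-\phi(x_i+1)\big).
$$
Use the second formula in \eqref{eq:kW} for $W(x+e_i)$ and the first for $W(x)$. The left side of \eqref{eq:dW} becomes $\Phi(x)/\phi(x_i)$ times
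$$
\sum_{S^-(x+e_i)}\Res\Big(Z-\frac{R_{x+e_i}(u)}{\phi(u+1)}\Big)+\sum_{S^+(x)}\Res\Big(Z-\frac{R_x(u)}{\phi(u)}\Big).
$$
The two sets cover the poles of $Z$ and meet only in $x_i$. The residues of $Z$ sum to zero, since $Z$ is $O(u^{-2})$ or decays exponentially. So $Z$ contributes its residue at $x_i$, which is $B_i(x)/\phi(x_i)-B_i(x)/\phi(x_i+1)$. The other two functions contribute
$$
\frac{B_i(x)}{\phi(x_i+1)}+\sum_{m\ne i}\frac{B_m(x+e_i-e_m)}{\phi(x_m)}-\sum_{m}\frac{B_m(x)}{\phi(x_m)} .
$$
Adding the two contributions gives \eqref{eq:dW}.
\end{proof}

Fix a generic point $x^0\in X_N$. For $i<j$, take $a=x^0_i$ and $b=x^0_j$, and put
$$
\cK^{ij}=\cK_{a,b}\Big/\prod_{l\ne i,j}\phi(x_l^0).
$$
At $x=x^0$, the coefficient $k_{lm}$ of $\cK^{ij}$ is $1$ if $\{l,m\}=\{i,j\}$ and $0$ otherwise. Hence the generic system is abundant.

\subsection{Limits}\label{ss3.2}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
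Consider the data of Section~\ref{ss2.2}. Let $\tau_s=st$, where $t\to+\infty$ if $\eta=0$ and $\eta t\to+\infty$ otherwise. Define $P^t\in\cT_n$ by
$$
\frac{P^t(u)}{\prod_s[u-\tau_s]^{2m_s}}=\sum_{s=1}^rf_s(u-\tau_s)-\sum_{s=1}^{r-1}f_s(+\infty).
$$
By \eqref{eq:match}, the right side evaluated at $u+\tau_s$ tends to $f_s(u)$.

Consider the generic system for $P^t$ in the variables $\tilde x_l=x_l+\tau_s$, $l\in I_s$. For $i\in I_s$ and $l\in I_{s'}$ with $s\ne s'$, the function $[u+\tau_s-\tau_{s'}]$ is asymptotic to $G_{il}(u)$ times a factor that depends only on $t$. Let $c_i(t)$ be the product of these factors over $l\notin I_s$. Then
$$
\frac{P^t(u+\tau_s)}{c_i(t)^2}\to g_i(u),\qquad \frac1{c_i(t)}\prod_{l\ne i}[\tilde x_i-\tilde x_l]\to Q_i(x).
$$
After conjugation by $\prod_ic_i(t)^{x_i}$, the operators $\cA_i$ and $\cC_i$ of the generic system therefore converge to those in \eqref{eq:g}. The functions $R_{\tilde x}(u+\tau_s)$ converge as well.

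Next we show that the operators $\cK^{ij}$, formed with the base point $\tilde x^0$, converge. Let $\ct u=[u]'/[u]$, and put
\begin{align*}
\theta(u)&=\frac{[a-b]}{\phi(u)}=\ct(u-a)-\ct(u-b),\\
\Lambda&=[x_i-x_i^0][x_j-x_j^0]\,\frac{[\tilde x_i-b]}{[a-b]}\,\frac{[\tilde x_j-a]}{[a-b]}\prod_{l\ne i,j}\frac{\phi(\tilde x_l)}{\phi(\tilde x_l^0)} .
\end{align*}
The coefficients of $\cK^{ij}$ are $k_{lm}=\Lambda\,\theta(\tilde x_l)\theta(\tilde x_m)$ and
$$
W=\Lambda\Big(\sum_lB_l(\tilde x)\theta(\tilde x_l)\theta(\tilde x_l+1)+R_{\tilde x}(a-1)\theta(a-1)-R_{\tilde x}(b-1)\theta(b-1)\Big).
$$
Every factor in these formulas converges to an element of $\FF$. The first two factors of $\Lambda$ cancel the poles of $\theta(\tilde x_i)$ and $\theta(\tilde x_j)$ at $x^0$, so the $k_{lm}$ converge uniformly near $x^0$ and keep their values there. The limits are $\binom n2$ independent symmetries of \eqref{eq:list}.
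\end{proof}

The same limit shows that
\begin{equation}\label{eq:hconst}
\text{$h$ depends only on $|x|$, for every operator \eqref{eq:list}.}
\end{equation}
The functions $[u]^k\cosh^{2n-k}\eta u$, $0\le k\le 2n$, form a basis of $\cT_n$ that is analytic in $\eta$. So the generic system with $\eta=0$ is in turn a limit of those with $\eta\ne0$, and the whole list descends from a single family.

\begin{prop}\label{pr:ind}
For $(\eta,P,x^0)$ outside a countable union of proper analytic subsets, the ordered monomials in the $2d-1$ symmetries $\cK^{1j}$, $1<j\le n$, and $\cK^{in}$, $1<i<n$, of the generic system are linearly independent as operators on $X_{|x^0|}$.
\end{prop}

\begin{proof}
Linear independence of finitely many monomials is witnessed by a determinant that is meromorphic in the parameters. It therefore suffices to prove it in the limit \eqref{eq:Hahn}. There, by the formulas above, $\cK^{ij}$ becomes, up to gauge and an additive constant,
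$$
\cL_{i,j}=x_j(x_i-\ell_i)(E_iE_j^{-1}-1)+x_i(x_j-\ell_j)(E_jE_i^{-1}-1).
$$
Filter the operators by the degree of their coefficients, and write $z_i$ for the symbol of $E_i$. The symbol of $\cL_{i,j}$ is $\det(v_i,v_j)^2$, where $v_i=\sqrt{x_i/z_i}\,(z_i,1)\in\CC^2$ and $|x|=0$. The last condition says that $\sum_iv_iv_i^T$ is diagonal, and this can be arranged by an element of $SL_2$. The minors $\det(v_1,v_j)$ and $\det(v_i,v_n)$ take arbitrary generic values, so the symbols are algebraically independent.
\end{proof}

\subsection{Orthogonal polynomials on polyhedra}\label{ss3.3}
The generic system has positive realizations on the polyhedra of \cite{IX20}. Let $\ell\in\NN^n$, let $N$ be an integer with $0<N<|\ell|$, and set
$$
V=\{\nu\in\NN_0^n:|\nu|=N,\ \nu_i\le\ell_i\}.
$$
Take real $c_i$ with $c_{i+1}>c_i+\ell_i+1$. Put $x=c+\nu$, $Q_i(x)=\prod_{l\ne i}(x_i-x_l)$, and
$$
p(u)=\prod_l(u-c_l-\ell_l),\qquad \bar p(u)=\prod_l(u-c_l).
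$$
With $(a)_k$ the Pochhammer symbol, define
\begin{align*}
\cL_c&=\sum_{i\ne j}\frac{p(x_i)\,\bar p(x_j)}{Q_i(x)Q_j(x+e_i)}(E_iE_j^{-1}-1),\\
w_c(\nu)&=\prod_{i<j}(x_j-x_i)\prod_i\binom{\ell_i}{\nu_i}\prod_{l\ne i}\frac{(c_i-c_l-\ell_l)_{\nu_i}}{(c_i-c_l+1)_{\nu_i}} .
\end{align*}
As the gaps between the $c_i$ grow, $\cL_c$ tends to \eqref{eq:Hahn} and the normalized weight tends to the hypergeometric distribution.

\begin{prop}
The operator $\cL_c$ is equivalent to the generic system with $\eta=0$ and $P(u)=p(u)\bar p(u+1)$. It acts on functions on $V$ and is self-adjoint for the positive weight $w_c$. The orthogonal polynomials of degree $k$ in the $d$ nonconstant elementary symmetric functions of $x$ are its eigenfunctions, with eigenvalue $k(|\ell|-k+1)$.
\end{prop}

\begin{proof}
Use the gauge $\cA_i=p(x_i)Q_i^{-1}E_i$, $\cC_i=\bar p(x_i)Q_i^{-1}E_i^{-1}$. The coefficients vanish at $\nu_i=\ell_i$ and at $\nu_i=0$, respectively. The spacing of the $c_i$ makes $w_c$ positive, and
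$$
w_c(\nu)\,\frac{p(x_i)}{Q_i(x)}=-w_c(\nu+e_i)\,\frac{\bar p(x_i+1)}{Q_i(x+e_i)}
$$
gives self-adjointness.

Let $\Pi_k$ be the space of polynomials of degree at most $k$ in the elementary symmetric functions. It is spanned by the products $F=\prod_l\psi(x_l)$, with $\psi$ of degree $k$ with simple zeros. Now $\cA F$ is $F$ times the sum of the residues at $x_1,\dots,x_n$ of
$$
\frac{p(u)\,\psi(u+1)}{\psi(u)\prod_l(u-x_l)} .
$$
The zeros of $\psi$ contribute elements of $\Pi_{k-1}$. Expanding at infinity, we get $\cA F\equiv(|\nu|-|\ell|+k)F$, and likewise $\cC F\equiv(|\nu|-k)F$, modulo $\Pi_{k-1}$. Hence, on $|\nu|=N$, the operator $\cA\cC$ acts on $\Pi_k/\Pi_{k-1}$ as $(N-|\ell|+k)(N+1-k)$. The case $k=0$ gives $\cL_c=\cA\cC-(N-|\ell|)(N+1)$. The last claim now follows from self-adjointness.
\end{proof}

\section{Symmetries on the hexagonal planes}\label{se4}

In this section we prove Theorem~\ref{th:fac}. The three lemmas do not assume factorizability, and they will be used again in Section~\ref{se5}.

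\subsection{The commutation relations}
For $y\in X_{N-1}$, write $p_i=y+e_i$ and
$$
\Theta_m^{ij}=B_m^{ij}(p_i-e_m)-B_m^{ij}(y).
$$
For a symmetry \eqref{eq:K}, write $\k_{ij}=k_{ij}(p_j)$.

\begin{lem}\label{le:comm}
Let $\cK$ be a symmetry of a Hamiltonian $\cL$. Then $k_{ij}=k_{ji}$ and $D_{ij}k_{ij}=0$, so that $\k_{ij}=\k_{ji}=k_{ij}(p_i)$. For distinct $i,j,m$,
\begin{equation}\label{eq:rh}
B_i^{jm}(y)\,(k_{jm}-k_{im})(p_i)=B_i^{jm}(p_j)\,(k_{jm}-k_{im})(p_j).
\end{equation}
Moreover,
\begin{equation}\label{eq:edge}
W(p_i)-W(p_j)=\k_{ij}\big(U(p_i)-U(p_j)\big)+\sum_{m\ne i,j}\big((\k_{im}-\k_{ij})\Theta_m^{ij}-(\k_{jm}-\k_{ij})\Theta_m^{ji}\big).
\end{equation}
\end{lem}

\begin{proof}
Regard $k$ as a function on the unoriented edges of the lattice. A path $x\to x'\to x''$ of two edges contributes
$$
\cL(x,x')\,\cL(x',x'')\,\big(k(x',x'')-k(x,x')\big)
$$
to the entry $(x,x'')$ of $[\cL,\cK]$. Only one path has displacement $2(e_i-e_j)$. So $k$ is constant on lattice lines, and the first assertions follow from \eqref{eq:F}.

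Let $p^*=y+e_i+e_j-e_m$. There are two paths from $p_m$ to $p^*$, one through $p_i$ and one through $p_j$. By the definition of the corner weights,
$$
\frac{\cL(p_m,p_i)\,\cL(p_i,p^*)}{\cL(p_m,p_j)\,\cL(p_j,p^*)}=\frac{B_i^{jm}(y)}{B_i^{jm}(p_j)},
$$
and this gives \eqref{eq:rh}.

Finally, divide the entry $(p_i,p_j)$ of $[\cL,\cK]$ by $\cL(p_i,p_j)$. The diagonal terms give $\k_{ij}(U(p_i)-U(p_j))-W(p_i)+W(p_j)$. For each $m\ne i,j$, the paths through $p_m$ and $p^*$ give
$$
B_m^{ij}(y)(\k_{jm}-\k_{im})+B_m^{ij}(p^*)(k_{im}-k_{jm})(p^*).
$$
Apply \eqref{eq:rh} at the point $p_i-e_m$, with $i$ and $m$ exchanged. It gives
$$
B_m^{ij}(p^*)(k_{im}-k_{ij})(p^*)=B_m^{ij}(p_i-e_m)(\k_{im}-\k_{ij}).
$$
Subtracting the same identity with $i$ and $j$ exchanged, we obtain \eqref{eq:edge}.
\end{proof}

\subsection{The planar lemma}

\begin{lem}\label{le:plane}
Let $\cL$ be nondegenerate. Fix three indices, say $1,2,3$, and generic values of the other coordinates. There are $\eta\in\Gamma$ and nonzero solutions $G_{ij}$ of $G''=\eta^2G$ such that the functions $\s_{ij}=(G_{ij}'/G_{ij})(x_i-x_j)$ satisfy $\s_{ji}=-\s_{ij}$ and
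\begin{equation}\label{eq:three}
\s_{12}\s_{23}+\s_{23}\s_{31}+\s_{31}\s_{12}=-\eta^2,
\end{equation}
and such that the following hold for $\{i,j,m\}=\{1,2,3\}$.
\begin{enumerate}[\rm (i)]
\item $D_{ij}(k_{jm}-k_{im})=2\s_{ij}(k_{jm}-k_{im})$ for every symmetry.
\item $B_i^{jm}(x)\prod_{l=j,m}G_{il}(x_i-x_l)G_{il}(x_i-x_l+1)$ is a function of $x_i$ alone, and it is the same function on $X_{N-1}$ and on $X_N$.
\item Regard $k_{ij}$ as a vector, with one component for each member of a finite family of symmetries. For generic $y$, the vectors $\k_{12},\k_{13},\k_{23}$ span the same space as $k_{12}(p_1),k_{13}(p_1),k_{23}(p_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rh}, the quotient of the functions $k_{jm}-k_{im}$ of two symmetries is invariant under the shift by $e_i-e_j$. By \eqref{eq:F}, there is then a single $\s_{ij}\in\FF$ for which (i) holds, and $\s_{ji}=-\s_{ij}$.

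On our plane, $v_1=k_{23}$, $v_2=k_{13}$ and $v_3=k_{12}$ are functions of $x_1$, $x_2$ and $x_3$, respectively. Take them to be vectors formed from three independent symmetries. Put
$$
\xi_1=v_2-v_3,\qquad s_1=\s_{23},\qquad D_1=D_{23},
$$
and cyclically. Then (i) reads $v_2'+v_3'=2s_1\xi_1$, and cyclically. Hence
\begin{equation}\label{eq:ode}
v_1'=s_2\xi_2+s_3\xi_3-s_1\xi_1,\quad\text{and cyclically.}
\end{equation}
Apply $D_1$, using $D_1v_1'=0$, $D_1\xi_1=2s_1\xi_1$, $D_1\xi_2=-v_3'$ and $D_1\xi_3=-v_2'$. The only linear relation among the $\xi_i$ is that their sum is zero. So the coefficients of $\xi_3$, $\xi_2$ and $\xi_1$ in the result are equal:
$$
D_1s_3-s_3^2+s_2s_3=D_1s_2-s_2^2+s_2s_3=-D_1s_1-2s_1^2-s_1s_2-s_1s_3 .
$$
Thus $\mu_i=D_is_j-s_j^2$ is the same for both $j\ne i$. Since $D_1+D_2+D_3=0$, we have $-D_1s_1=\mu_2+\mu_3+2s_1^2$. The second equality becomes
$$
\mu_1=\mu_2+\mu_3-S,\qquad S=s_1s_2+s_2s_3+s_3s_1 .
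$$
Together with its cyclic versions, this gives $\mu_1=\mu_2=\mu_3=S$.

In particular, $D_1s_3=D_2s_3$. So $s_3$ is a function of $x_1-x_2$, and its derivative is $-s_3^2-S$. Hence $S$ is a function of $x_1-x_2$. In the same way it is a function of $x_2-x_3$, so it is a constant $-\eta^2$. Solving the Riccati equations, we find $\s_{ij}=(G_{ij}'/G_{ij})(x_i-x_j)$ with $G_{ij}''=\eta^2G_{ij}$, and \eqref{eq:three} holds.

By (i), the function $(k_{jm}-k_{im})/G_{ij}(x_i-x_j)$ is annihilated by $D_{ij}$. So $G_{ij}(u+2t)$, as a function of $t$, is a quotient of exponential polynomials with exponents in $\Gamma$. Clearing the denominator and comparing exponents shows that $\eta\in\Gamma$. Moreover, \eqref{eq:rh} becomes
$$
B_i^{jm}(y)\,G_{ij}(y_i-y_j+1)=B_i^{jm}(y+e_j)\,G_{ij}(y_i-y_j-1).
$$
The expression in (ii) therefore takes the same value at $y$ and at $y+e_j$, and likewise at $y+e_m$. Now (ii) follows from \eqref{eq:F}.

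Finally, each equation $v_i'(x_i)+v_j'(x_j)=2\s_{ij}(v_i(x_i)-v_j(x_j))$ is an identity in two free variables. So the linear system \eqref{eq:ode} holds for independent $x_1,x_2,x_3$, and for any family of symmetries. It follows that the span of $v_1(x_1),v_2(x_2),v_3(x_3)$ is constant away from the poles. Comparing the points $(y_1,y_2,y_3)$ and $(y_1+1,y_2,y_3)$ gives (iii).
\end{proof}

We write $\s_{ij}^m$ when the third index has to be specified. By (i), it is an element of $\FF$.

\begin{lem}\label{le:blocks}
Let $\cL$ be nondegenerate, and suppose that each $\s_{ij}^m$ is independent of $m$. After a translation of $x$, there are $\eta\in\Gamma$ and an ordered partition such that the $G_{ij}$ can be taken as in \eqref{eq:G}. The function $\Delta_iB_i^{jm}$ is annihilated by $D_{jm}$, and it takes the same value at $y$, $y+e_j$ and $y+e_m$.
\end{lem}

\begin{proof}
The function $\s_{ij}$ is constant in each direction $e_i+e_j-2e_m$, so it depends only on $x_i-x_j$. Hence $\s_{ij}'+\s_{ij}^2=\eta^2$ is a constant, and it is the same for all pairs. Therefore either $\s_{ij}=\ct(x_i-x_j+c_{ij})$, in which case we call $i$ and $j$ linked, or $\s_{ij}=\pm\eta$.

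Write \eqref{eq:three} as
$$
(\s_{ij}+\s_{jl})\,\s_{il}=\s_{ij}\s_{jl}+\eta^2 .
$$
If $i,j$ and $j,l$ are linked, the addition formula gives $\s_{il}=\ct(x_i-x_l+c_{ij}+c_{jl})$. So the indices fall into blocks of linked indices, and a translation makes all $c_{ij}$ zero. If $i,j$ are linked and $\s_{jl}=\pm\eta$, then $\s_{il}=\s_{jl}$. If $\s_{ij}=\s_{jl}=\eta\ne0$, then $\s_{il}=\eta$. So for $\eta\ne0$ the signs order the blocks linearly, and for $\eta=0$ any order will do. The last assertion follows from Lemma~\ref{le:plane}(ii), since the other factors of $\Delta_i$ do not involve $x_j$ or $x_m$.
\end{proof}

\subsection{Factorizable Hamiltonians}

\begin{proof}[Proof of Theorem~\ref{th:fac}]
By Theorem~\ref{th:ex}, it remains to show that (i) implies (iii).

\medskip\noindent
\emph{Step 1: the corner weights.} Since $B_i^{jm}=B_i$, the functions $k_{jm}-k_{im}$ satisfy the same equation \eqref{eq:rh} for all $m$. By \eqref{eq:F}, $\s_{ij}^m$ does not depend on $m$. Lemma~\ref{le:blocks} then gives
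$$
B_i(x)=\frac{g_i(x_i)}{\Delta_i(x)}\quad\text{on both $X_{N-1}$ and $X_N$},
$$
for some nonzero functions $g_i$ of one variable.

\medskip\noindent
\emph{Step 2: the potential.} Define on $X_N$
$$
U^-(x)=U(x)-\sum_mB_m(x-e_m),\qquad U^+(x)=U(x)-\sum_mB_m(x).
$$
Now $\Theta_m^{ij}=\Theta_m^i$ does not depend on $j$, and
$$
U(p_i)=U^-(p_i)+\sum_mB_m(y)+\sum_{m\ne i}\Theta_m^i .
$$
With $\Psi_i=\sum_{m\ne i}\k_{im}\Theta_m^i$, equation \eqref{eq:edge} becomes
$$
W(p_i)-W(p_j)=\k_{ij}\big(U^-(p_i)-U^-(p_j)\big)+\Psi_i-\Psi_j .
$$
Sum this over the three edges of the triangle $p_i,p_j,p_l$. The terms with $W$ and $\Psi$ cancel. By Lemma~\ref{le:plane}(iii), the vectors $\k_{ij},\k_{jl},\k_{li}$ are linearly independent, so $U^-(p_i)=U^-(p_j)$. Thus $U^-$ is constant.

The reflection $x\mapsto-x$ preserves the hypotheses. It exchanges the two kinds of corner weights, and hence $U^-$ and $U^+$. So $U^+$ is constant as well. It follows that $U=\sum_mB_m$ up to a constant, and that the function $h=U^--U^+$ of \eqref{eq:h} is constant on $X_N$.

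\medskip\noindent
\emph{Step 3: the functions $g_i$.} Keep $\eta$ and the partition fixed. Consider the vector space of all tuples $(g_1,\dots,g_n)$ of one-variable functions from $\FF$ for which $h$ is constant on $X_N$. By \eqref{eq:hconst} and linearity, it contains the $(2n+1)$-dimensional space given by \eqref{eq:match} and \eqref{eq:g}. We show that it is no larger.

Suppose it has a subspace of dimension $2n+2$. Choose $x\in X_N$ so that all $g_i$ from this subspace are finite on $x_i+\ZZ$, and no $\Delta_i$ vanishes on $x+\ZZ^n$. Some nonzero tuple satisfies the $2n+1$ conditions
$$
g_i(x_i)=g_i(x_i-1)=0\quad(1\le i\le n),\qquad g_1(x_1+1)=0 .
$$
For this tuple $h(x)=0$, so $h=0$ on $X_N$. For $i\ne j$, the equation $h(x+e_i-e_j)=0$ shows that $g_i(x_i+1)=0$ if and only if $g_j(x_j-2)=0$. Since $n\ge3$, all these values vanish.

Now let $K\ge1$, and suppose that $g_i(x_i+k)=0$ for all $i$ and all $-K-1\le k\le K$. For distinct $i,j,l$, evaluate $h$ at the two points $x\pm\big((K+1)e_i-Ke_j-e_l\big)$. This gives $g_i(x_i+K+1)=0$ and $g_i(x_i-K-2)=0$. By induction each $g_i$ vanishes on $x_i+\ZZ$, hence identically, which is a contradiction.

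So the $g_i$ are given by \eqref{eq:g}. The Hamiltonian has the same corner weights as \eqref{eq:list} and, up to a constant, the same potential. The two are therefore equivalent.
\end{proof}

\section{Hamiltonians with rational coefficients}\label{se5}

We now prove Theorem~\ref{th:rat}. The operators listed there are abundant, and the case $n=3$ is contained in Theorem~\ref{th:fac}. So let $\Gamma=0$ and $n\ge4$, and let $\cL$ be abundant. Unless stated otherwise, corner weights are taken on $X_{N-1}$.

In Lemma~\ref{le:plane} we now have $\eta=0$. So $\s_{ij}^m$ is either $0$ or $1/z_{ij}^m$, where $z_{ij}^m=x_i-x_j+c$ and $c$ is a rational function of the coordinates other than $x_i,x_j,x_m$. Put $\Delta_{ij}^m=1$ in the first case and $\Delta_{ij}^m=z_{ij}^m(z_{ij}^m+1)$ in the second. By Lemma~\ref{le:plane}(ii),
\begin{equation}\label{eq:pl}
D_{jm}\big(B_i^{jm}\Delta_{ij}^m\Delta_{im}^j\big)=0 .
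\end{equation}

By Lemma~\ref{le:plane}(iii), the $\binom n2$ vectors $\k_{ij}$ span the same space as the $k_{ij}(p_1)$, so they are linearly independent. Sum \eqref{eq:edge} over the edges of the triangle $p_i,p_j,p_l$. For $m\ne i,j,l$, the coefficient of $\k_{im}$ in the sum is $\Theta_m^{ij}-\Theta_m^{il}$, and it must vanish. By \eqref{eq:F},
\begin{equation}\label{eq:defect}
D_{im}\big(B_m^{ij}-B_m^{il}\big)=0 .
\end{equation}

\begin{lem}
The function $\s_{ij}^m$ does not depend on $m$.
\end{lem}

\begin{proof}
Suppose that $\s_{12}^3\ne0$; we show that $\s_{12}^4=\s_{12}^3$. Let $Y$ be the irreducible hypersurface $y_2=y_1+c$ on which $z_{12}^3$ vanishes. It is invariant under none of the directions $e_1-e_2$, $e_1-e_3$, $e_2-e_3$. By \eqref{eq:pl}, both $B_1^{23}$ and $B_2^{13}$ have a pole along $Y$. By \eqref{eq:defect}, so do $B_1^{24}$ and $B_2^{14}$.

Apply \eqref{eq:pl} to $B_1^{24}$. Either $Y$ is invariant under $e_2-e_4$, or it is a zero of $\Delta_{14}^2$ and invariant under $e_1+e_4-2e_2$, or it is a zero of $\Delta_{12}^4$ and invariant under $e_1+e_2-2e_4$. For $B_2^{14}$ the three corresponding directions are $e_1-e_4$, $e_2+e_4-2e_1$ and $e_1+e_2-2e_4$. All these directions lie in one plane, which contains $e_1-e_2$, so $Y$ is invariant under at most one of them.

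Hence $Y$ is a zero of both $\Delta_{12}^4$ and $\Delta_{21}^4$, which means that $z_{12}^4=0$ on $Y$. The difference $z_{12}^4-z_{12}^3$ is annihilated by $D_{12}$ and vanishes on $Y$, so it is zero.
\end{proof}

Lemma~\ref{le:blocks} now provides blocks and the functions $\Delta_i$. Consider four indices, say $1,2,3,4$. In a gauge in which the entries $a_{ij}=\cL(p_i,p_j)$ are symmetric at the point $y$, put
$$
t_{12}=t_{34}=a_{12}a_{34},\qquad t_{13}=t_{24}=a_{13}a_{24},\qquad t_{14}=t_{23}=a_{14}a_{23}.
$$
For $\{i,j,l,m\}=\{1,2,3,4\}$, we have
\begin{equation}\label{eq:t}
B_m^{ij}=\frac{a_{mi}a_{mj}a_{ml}}{t_{ml}} .
\end{equation}
Call the quadruple \emph{flat} if $t_{12}=t_{13}=t_{14}$ identically. Equivalently, the three corner weights at one of its vertices, and then at every vertex, coincide. In the next two lemmas the coordinates outside the quadruple are fixed generically. Any three of $y_1,\dots,y_4$ then serve as coordinates.

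\begin{lem}\label{le:linked}
A quadruple with two indices in the same block is flat.
\end{lem}

\begin{proof}
Let $1$ and $2$ be in the same block. By Lemma~\ref{le:blocks},
$$
\Delta_1B_1^{23}=F(y_1,y_4),\qquad \Delta_1B_1^{24}=F^*(y_1,y_3).
$$
By \eqref{eq:defect}, $F-F^*$ is $\Delta_1$ times a function of $(y_3,y_4)$. So it vanishes on the two planes $y_2=y_1$ and $y_2=y_1+1$. For given $y_1$ and $y_4$, the values of $y_3$ on these planes differ by $1$. Hence $F^*$ is periodic in $y_3$, and so it does not depend on $y_3$. It follows that $F=F^*$ is a function of $y_1$ alone, and that $t_{13}=t_{14}$.

If $3$ or $4$ also lies in this block, the same argument applied to that index and $1$ gives a second equality, and the quadruple is flat. Otherwise $\Delta_1$ depends only on $(y_1,y_2)$, and $\Delta_3$ only on $(y_3,y_4)$. By \eqref{eq:t}, $B_3^{14}=B_3^{24}$ and
$$
1-\frac{t_{14}}{t_{12}}=\frac{B_1^{23}-B_1^{34}}{B_1^{23}}=\frac{B_3^{14}-B_3^{12}}{B_3^{14}} .
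$$
The first numerator is annihilated by $D_{13}$ and $D_{14}$, by \eqref{eq:defect}, so it is a function of $y_2$. The first quotient is therefore $\Delta_1/F(y_1)$ times a function of $y_2$, and it vanishes on $y_1=y_2$. In the same way, the second numerator is a function of $y_4$. Also $\Delta_3B_3^{14}=\Delta_3B_3^{24}$ is a function of $y_3$. So the second quotient is annihilated by $D_{12}$. Since it vanishes on $y_1=y_2$, it is zero.
\end{proof}

\begin{lem}\label{le:unlinked}
If four indices lie in four different blocks, then the three corner weights at each vertex $i$ of the quadruple are constant multiples of one function of $y_i$. If the quadruple is not flat, they are constant.
\end{lem}

\begin{proof}
All $\s_{ij}$ within the quadruple vanish. By \eqref{eq:ode}, the six $k_{ij}$ of the quadruple are constant. Let $\cL_{ij}=\alpha_{ij}E_iE_j^{-1}$. The terms of $[\cL,\cK]$ with shift $e_1-e_2+e_3-e_4$ are
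$$
(k_{34}-k_{12})[\cL_{12},\cL_{34}]+(k_{23}-k_{14})[\cL_{14},\cL_{32}].
$$
By abundance, both commutators vanish, and the same holds for every ordering of the indices. So $\cL_{34}$ commutes with the function $\cL_{12}\cL_{21}$. This means that $\omega_{12}=B_1^{23}B_2^{13}$ depends only on $(y_1,y_2)$.

By \eqref{eq:pl}, for fixed $y_4$ the two factors of $\omega_{12}$ are functions of $y_1$ and of $y_2$, respectively. Hence $\omega_{ij}=u_{ij}(y_i)u_{ji}(y_j)$ for each pair, with rational functions $u_{ij}$. Now
$$
(B_1^{23})^2=\frac{\omega_{12}\,\omega_{13}}{\omega_{23}}=(u_{12}u_{13})(y_1)\cdot\frac{u_{21}}{u_{23}}(y_2)\cdot\frac{u_{31}}{u_{32}}(y_3)
$$
is annihilated by $D_{23}$. The last two factors thus have the same constant logarithmic derivative, which is zero because they are rational. So the functions $u_{ij}$ with a given $i$ are proportional, and the first claim follows.

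If the quadruple is not flat, two of the corner weights at $i$ differ by a nonzero multiple of that function of $y_i$. By \eqref{eq:defect}, it is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rat}]
Suppose that all quadruples are flat. Then $B_i^{jm}$ is independent of $j$ and $m$ on $X_{N-1}$, and by Lemma~\ref{le:blocks} also on $X_N$. So $\cL$ is factorizable, and Theorem~\ref{th:fac} applies.

Suppose instead that $\{1,2,3,4\}$ is not flat, and let $m$ be another index. If $\{1,2,3,m\}$, $\{1,2,4,m\}$ and $\{1,3,4,m\}$ were all flat, we would have
$$
B_1^{23}=B_1^{2m}=B_1^{24}=B_1^{4m}=B_1^{34},
$$
which is false. So any new index can be brought into a non-flat quadruple while any one of its old indices is kept. Doing this at most twice, we see that every pair of indices lies in a non-flat quadruple.

By Lemma~\ref{le:linked}, all blocks are singletons. Lemma~\ref{le:unlinked} then applies to every quadruple. It shows that all corner weights at $i$ are constant multiples of one function of $y_i$. This function is constant, because $i$ lies in a non-flat quadruple. By Lemma~\ref{le:blocks}, the corner weights on $X_N$ are the same constants. Thus, in a suitable gauge, the $\alpha_{ij}$ are constant.

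Finally, all $\Theta_m^{ij}$ vanish. Summing \eqref{eq:edge} around a triangle and using the independence of the $\k_{ij}$, we find that $U$ is constant.
\end{proof}

\end{document}
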